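\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf A short proof of regularity for convex viscosity solutions of the sigma-2 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Jian, Tu and Zhou that convex viscosity solutions of $\sigma_2(D^2u)=f(x)$ are $C^2$ in the interior when $f$ is Lipschitz and $\inf f>0$. We apply the three-point maximum principle of Hung, Liu and Trudinger directly to the viscosity solution, mollifying it at two of the three points.
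\end{abstract}

\section{Introduction}

This paper concerns the interior regularity of convex viscosity solutions of
\begin{equation}\label{eq:main}
\sigma_2(D^2u)=\sum_{1\le i<j\le n}\lambda_i\lambda_j=f(x)
\end{equation}
in dimension $n\ge2$, where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$ and $f$ is positive and Lipschitz.

For smooth solutions with $f\equiv1$, interior Hessian estimates are due to Heinz \cite{Heinz} for $n=2$, Warren-Yuan \cite{WY} for $n=3$, Shankar-Yuan \cite{SY} for $n=4$, and Li-Wu \cite{LW} for all $n$. Guan-Qiu \cite{GQ} treated smooth convex solutions with $f\in C^2$. For convex viscosity solutions with $f\equiv1$, Mooney \cite{Mooney} proved strict 2-convexity and deduced smoothness from the Pogorelov estimate of Chou-Wang \cite{CW}. Chen-Jian-Tu-Zhou \cite{CJTZ} then reached Lipschitz right-hand sides.

\begin{theorem}[{\cite[Theorem 1.1]{CJTZ}}]\label{thm:main}
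Suppose that $f\in C^{0,1}(B_2)$ and $\inf_{B_2}f>0$. Every convex viscosity solution $u$ of \eqref{eq:main} in $B_2$ belongs to $C^2(B_2)$ and satisfies
\[
\|u\|_{C^2(\overline{B_{1/4}})}\le C\big(n,\|u\|_{L^\infty(B_2)},\|f^{-1}\|_{L^\infty(B_2)},\|f\|_{C^{0,1}(B_2)}\big).
\]
\end{theorem}

The proof in \cite{CJTZ} combines smooth approximating solutions, Mooney's barrier, a boundary Jacobi inequality and two integral iterations. Zhou-Zhu \cite{ZZ} extended the theorem to H\"older $f$, using a Legendre-Lewy transform, a small perturbation theorem and a constant rank argument. Chen-Zhou-Zhu \cite{CZZ} removed the convexity assumption.

The work closest to ours is that of Hung-Liu-Trudinger \cite{HLT}. They obtained interior second derivative estimates for the quadratic Hessian equation with Dini data by applying the maximum principle to a function of three collinear points. Lu-Yan \cite{LY} adapted this method to $C^2$ solutions of Hessian quotient equations, and our account of it follows theirs. An a priori estimate of this kind yields Theorem \ref{thm:main} once $u$ is approximated by smooth solutions. That step, as carried out in \cite{CJTZ}, requires the solvability of the Dirichlet problem \cite{CNS}, a stability estimate, and the interior gradient estimate \cite{CW}, because the approximating solutions need not be convex.

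\medskip

Our purpose is to prove Theorem \ref{thm:main} directly. We take from \cite{HLT} and \cite[Section 3]{LY} the three-point function with its localization term, the variations of the two endpoints, and the way the localization error is absorbed. Earlier sources of these ideas are the concavity maximum principle of Korevaar \cite{Kor} and the concave moduli of Ishii-Lions \cite{IL}. We simplify the argument in two ways.

First, the endpoints use only that $u$ is a subsolution, a property which is well known to survive mollification. The middle point uses only that $u$ is a supersolution. We therefore put a mollification of $u$ at the endpoints and $u$ itself at the middle point. At a maximum, an explicit smooth function touches $u$ from below, and the definition of viscosity solution applies. No approximating solutions and no theorem on sums are needed.

Second, in place of the reflected variation of \cite{HLT,LY}, we slide the middle point along the segment and move the endpoints only perpendicularly to it. This bounds the Hessian of the test function from below by a block diagonal matrix. With the modulus chosen as the inverse of a multiple of $re^{\beta r}$, the contradiction follows by expanding $\sigma_2$ along the first row.

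Beyond elementary facts, we use only Alexandrov's theorem and the Evans-Krylov-Caffarelli estimate for concave uniformly elliptic equations.

\medskip

Section 2 proves the $C^{1,1}$ estimate, and Section 3 deduces Theorem \ref{thm:main}. We write $B_r(x)$ for the open ball with center $x$ and radius $r$, $B_r=B_r(0)$, and $|A|^2=\tr(A^2)$ for a symmetric matrix $A$.

\section{Three-point approach for convex viscosity solutions}

Let $\Gamma_2$ be the set of symmetric matrices $A$ with $\tr A>0$ and $\sigma_2(A)>0$. As in \cite{CJTZ}, a continuous function $u$ is a viscosity solution of \eqref{eq:main} if the following holds for every $\varphi\in C^2$ and every $x$ with $D^2\varphi(x)\in\Gamma_2$: we have $\sigma_2(D^2\varphi(x))\ge f(x)$ if $u-\varphi$ has a local maximum at $x$, and $\sigma_2(D^2\varphi(x))\le f(x)$ if it has a local minimum there.

Since $(\tr A)^2=|A|^2+2\sigma_2(A)$, for each $c>0$ the set
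\[
\Sigma_c:=\{A\in\Gamma_2:\sigma_2(A)\ge c\}=\big\{A:\tr A\ge\sqrt{|A|^2+2c}\,\big\}
\]
is closed and convex. The derivative of $\sigma_2$ at $A$ is $F(A)=(\tr A)I-A$. For $A\in\Gamma_2$ its eigenvalues are $((\tr A)^2-\lambda_i^2)/(\tr A+\lambda_i)$, with $|\lambda_i|<\tr A$, so
\begin{equation}\label{eq:ell}
\frac{\sigma_2(A)}{\tr A}\,I\le F(A)\le 2(\tr A)I .
\end{equation}
In particular, $\Sigma_c$ is preserved by adding nonnegative matrices.

\subsection{Mollification}

Let $\eta_\varepsilon\ge0$ be a standard mollifier supported in $\overline{B_\varepsilon}$.

\begin{lemma}\label{lem:moll}
Let $u$ be a convex viscosity solution of \eqref{eq:main} in $B_3$, and let $x\in B_{3-\varepsilon}$. If $f\ge c>0$ in $B_\varepsilon(x)$, then $D^2(u*\eta_\varepsilon)(x)\in\Sigma_c$.
\end{lemma}

\begin{proof}
The distributional Hessian of $u$ is a nonnegative matrix-valued measure. Let $H\ge0$ be the density of its absolutely continuous part. By Alexandrov's theorem \cite[Sections 6.3--6.4]{EG}, at almost every point $y$ the function $u$ has a second order Taylor expansion with Hessian $H(y)$. For $\delta>0$, a quadratic polynomial with Hessian $H(y)+\delta I\in\Gamma_2$ then touches $u$ from above at $y$. Letting $\delta\to0$ gives $H\in\Sigma_c$ almost everywhere in $B_\varepsilon(x)$. Since $\Sigma_c$ is closed and convex, $D^2(u*\eta_\varepsilon)(x)\ge (H*\eta_\varepsilon)(x)\in\Sigma_c$.
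\end{proof}

\subsection{Interior \texorpdfstring{$C^{1,1}$}{C1,1} estimate}

\begin{prop}\label{prop:C11}
Let $u$ be a convex viscosity solution of \eqref{eq:main} in $B_3$ with $f\ge1$. Suppose that $u$ and $f$ are Lipschitz with constants $M\ge1$ and $L$, and set $\kappa=4M$, $\beta=3n\kappa+4L+1$. Then
\[
u(h)+u(-h)-2u(0)\le e^{2\beta\kappa}|h|^2\qquad\text{for }|h|\le\tfrac12 .
\]
\end{prop}

\begin{proof}
Let $\omega$ be the inverse of the increasing convex function $\psi(r)=re^{\beta(r-2\kappa)}$, $r\ge0$. Then $\omega$ is increasing and concave, $\omega(d)\le e^{2\beta\kappa}d$, and
\begin{equation}\label{eq:ode}
\frac{\omega(d)}{d}=\big(1+\beta\omega(d)\big)\,\omega'(d).
\end{equation}
Since $\psi'(r)\le e^{2\beta(r-\kappa)}$ and $\psi(\kappa)=\kappa e^{-\beta\kappa}\le1/\beta$, we also have
\begin{equation}\label{eq:range}
\omega'(d)\ge1,\qquad d\le\omega(d),\qquad d\le1/\beta<1\qquad\text{whenever }\omega(d)\le\kappa .
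\end{equation}

Fix $0<\varepsilon<\frac12$. The function $v=u*\eta_\varepsilon-2M\varepsilon$ is smooth and convex in $B_{5/2}$, and $v\le u-M\varepsilon$. For $|x|\le1$, a unit vector $\nu$, and $s,t>0$ with $d:=s+t\le1$, put $y=x+s\nu$, $z=x-t\nu$ and
\[
Z(x,\nu,s,t)=\frac{t\,v(y)+s\,v(z)}{d}-u(x)-\frac{st}{2d}\big(\omega(d)+\kappa|x|^2\big).
\]
We claim that $Z<0$. Taking $x=0$, $s=t=|h|$, $\nu=h/|h|$ and letting $\varepsilon\to0$ then proves the proposition.

\medskip
\textbf{Step 1:} An interior maximum. Suppose that the claim fails. The Lipschitz bound for $u$ gives
\[
Z\le\frac{st}{2d}\big(\kappa-\omega(d)-\kappa|x|^2\big)-M\varepsilon .
\]
On the set $\{Z\ge0\}$ we therefore have $|x|<1$, $\omega(d)<\kappa$ and $\min\{s,t\}\ge st/d\ge\varepsilon/2$. Hence this set is compact, and $Z$ attains its maximum $m$ at a point where $|x|<1$, $\varepsilon\le d<1$ and \eqref{eq:range} holds.

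We work at this point, rotate so that $\nu=e_1$, and write $\omega=\omega(d)$, $\omega'=\omega'(d)$. Let
\[
K=\frac{t\,D^2v(y)+s\,D^2v(z)}{d}\ge0,\qquad K'=(K_{ij})_{i,j\ge2},\qquad T=\tr K'\ge0 .
\]
The balls $B_\varepsilon(y)$ and $B_\varepsilon(z)$ lie in $B_{2d}(x)$. By Lemma \ref{lem:moll} and the convexity of $\Sigma_c$,
\begin{equation}\label{eq:sub}
\sigma_2(K)\ge\max\{1,\ f(x)-2Ld\}.
\end{equation}

\textbf{Step 2:} Moving the endpoints. Varying $\nu$ alone gives
\begin{equation}\label{eq:grad}
v_i(y)=v_i(z)\qquad\text{for }i\ge2 .
\end{equation}
Next vary $s$ alone. The function $(s+t)(Z-m)$ has a maximum at our point, and up to an affine function of $s$ it equals $t\,v(x+se_1)-\frac12st\,\omega(s+t)$. Thus $v_{11}(y)\le\omega'+\frac s2\omega''(d)\le\omega'$. In the same way $v_{11}(z)\le\omega'$, so $K_{11}\le\omega'$ and
\begin{equation}\label{eq:row}
\sigma_2(K)=K_{11}T-\sum_{i\ge2}K_{1i}^2+\sigma_2(K')\le\omega'T+\sigma_2(K').
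\end{equation}
Here $\sigma_2(K')=0$ if $n=2$.

\medskip
\textbf{Step 3:} Moving the middle point. For small $\xi\in\mathbb R^n$, let $\xi'=\xi-\xi_1e_1$ and replace $(x,s,t)$ by $(x+\xi,\,s-\xi_1,\,t+\xi_1)$. This keeps $d$ fixed and moves both $y$ and $z$ by $\xi'$. Hence $u(x+\xi)-\varphi(\xi)$ has a local minimum at $\xi=0$, where
\[
\varphi(\xi)=\frac{(t+\xi_1)\,v(y+\xi')+(s-\xi_1)\,v(z+\xi')}{d}-\frac{(s-\xi_1)(t+\xi_1)}{2d}\big(\omega+\kappa|x+\xi|^2\big).
\]
By \eqref{eq:grad}, the first fraction contributes no mixed term to $D^2\varphi(0)$, and
\[
\langle D^2\varphi(0)\xi,\xi\rangle=\langle K\xi',\xi'\rangle+\frac{\omega}{d}\,\xi_1^2+\frac{\kappa}{d}\Big(\xi_1^2|x|^2-2(s-t)\,\xi_1\,x\cdot\xi-st|\xi|^2\Big).
\]
The last bracket equals $|\xi_1x-(s-t)\xi|^2-\big((s-t)^2+st\big)|\xi|^2\ge-d^2|\xi|^2$. Therefore
\[
D^2\varphi(0)\ge N:=\diag\Big(\frac{\omega}{d},\,K'\Big)-\kappa d\,I .
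\]

\textbf{Step 4:} The contradiction. Let $P=\omega'T$. By \eqref{eq:range} we have $T\le P$ and $d\le\omega$. Since $\sigma_2(K')\le T^2$, inequalities \eqref{eq:sub} and \eqref{eq:row} give $1\le P+P^2$, so $P\ge\frac12$. We use $\sigma_2(A-\delta I)\ge\sigma_2(A)-(n-1)\delta\tr A$, then \eqref{eq:ode}, \eqref{eq:row} and \eqref{eq:sub}, to obtain
\begin{align*}
\sigma_2(N)&\ge\frac{\omega}{d}\,T+\sigma_2(K')-n\kappa(\omega+dT)\\
&\ge\sigma_2(K)+\beta\omega P-n\kappa\omega(1+P)\\
&\ge f(x)+(\beta-4L-3n\kappa)\,\omega P\;>\;f(x).
\end{align*}
Also $\tr N\ge1-n\kappa/\beta>0$ by \eqref{eq:range}. So $N\in\Gamma_2$, and hence $D^2\varphi(0)\in\Gamma_2$ with $\sigma_2(D^2\varphi(0))>f(x)$. This is impossible, because $u$ is a viscosity solution and $u(x+\cdot)-\varphi$ has a local minimum at $0$.
\end{proof}

\section{Interior \texorpdfstring{$C^2$}{C2} regularity}

The passage from Proposition \ref{prop:C11} to Theorem \ref{thm:main} is standard, and we include it for completeness. It rests on the Evans-Krylov-Caffarelli estimate.

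\begin{theorem}[{\cite[Theorems 6.6 and 8.1]{CC}}]\label{thm:EKC}
Let $G$ be a concave uniformly elliptic function on the symmetric matrices with $G(0)=0$. There is $\bar\theta\in(0,1)$, depending only on $n$ and the ellipticity constants, with the following property. If $0<\theta<\bar\theta$ and $g\in C^{0,\theta}(B_1)$, then every bounded viscosity solution $u\in C(B_1)$ of $G(D^2u)=g$ satisfies
\[
\|u\|_{C^{2,\theta}(\overline{B_{1/2}})}\le C\big(\|u\|_{L^\infty(B_1)}+\|g\|_{C^{0,\theta}(B_1)}\big),
\]
where $C$ depends only on $n$, $\theta$ and the ellipticity constants.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convex functions are locally bounded. After translating and rescaling, it therefore suffices to assume that $u$ is bounded and to prove that $u\in C^2(\overline{B_{1/2}})$ with the stated bound. Let $f_0=\inf_{B_2}f$. By convexity, $u$ is Lipschitz in $B_{7/4}$ with constant $8\|u\|_{L^\infty(B_2)}$. For $x_0\in B_1$, Proposition \ref{prop:C11} applied to $16f_0^{-1/2}u(x_0+x/4)$ gives
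\begin{equation}\label{eq:second}
u(x_0+h)+u(x_0-h)-2u(x_0)\le\Lambda|h|^2\qquad\text{for }|h|\le\tfrac18,
\end{equation}
where $\Lambda$ depends only on the quantities in the theorem. We may assume $\Lambda^2>\sup f$. Define
\[
G(N)=\inf_{A\in\mathcal K}\frac{\tr(F(A)N)}{2\sqrt{\sigma_2(A)}},\qquad \mathcal K=\{A\in\Sigma_{f_0}:A\le\Lambda I\}.
\]
Then $G$ is concave and $G(0)=0$. By \eqref{eq:ell}, $G$ is uniformly elliptic with constants depending only on $n$, $f_0$ and $\Lambda$. For $A,N\in\Gamma_2$, the Cauchy-Schwarz inequality gives
\[
\tr A\,\tr N=\sqrt{|A|^2+2\sigma_2(A)}\,\sqrt{|N|^2+2\sigma_2(N)}\ge\tr(AN)+2\sqrt{\sigma_2(A)\sigma_2(N)},
\]
with equality if $A=N$. Hence $G\ge\sqrt{\sigma_2}$ on $\Gamma_2$, with equality on $\mathcal K$.

We check that $G(D^2u)=\sqrt f$ in $B_1$ in the viscosity sense. Let $\varphi\in C^2$ touch $u$ at $x_0\in B_1$, and put $N=D^2\varphi(x_0)$.

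If $\varphi$ touches from above, then $N\ge0$ by convexity. For every $\delta>0$ we get $G(N+\delta I)\ge\sqrt{\sigma_2(N+\delta I)}\ge\sqrt{f(x_0)}$, so $G(N)\ge\sqrt{f(x_0)}$.

If $\varphi$ touches from below, then $N\le\Lambda I$ by \eqref{eq:second}. The open set $\{A\in\Gamma_2:\sigma_2(A)>f(x_0)\}$ contains $\Lambda I$ but not $N$. So the segment from $N$ to $\Lambda I$ contains a matrix $A\in\Gamma_2$ with $\sigma_2(A)=f(x_0)$. Since $N\le A\le\Lambda I$, we have $A\in\mathcal K$ and $G(N)\le G(A)=\sqrt{f(x_0)}$.

Theorem \ref{thm:EKC}, with $g=\sqrt f$, completes the proof.
\end{proof}

\begin{remark*}
The same proof gives Theorem \ref{thm:main} with $C^{0,\gamma}$ in place of $C^{0,1}$, for $0<\gamma<1$ and with $C$ depending also on $\gamma$, a case first settled in \cite{ZZ}. In Proposition \ref{prop:C11}, let $L$ be the H\"older constant of $f$, and take $\psi(r)=re^{\beta(r^\gamma-2\kappa)}$ with $\gamma\beta=3n\kappa^2+4L+1$. Then \eqref{eq:range} still holds, the factor $1+\beta\omega$ in \eqref{eq:ode} becomes $1+\gamma\beta\omega^\gamma$, and $2Ld$ in \eqref{eq:sub} becomes $2Ld^\gamma$. As $\omega\le\kappa\omega^\gamma$, Step 4 gives $\sigma_2(N)\ge f(x)+\omega^\gamma P>f(x)$. Finally, apply Theorem \ref{thm:EKC} with $\theta\le\gamma$.
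\end{remark*}

\begin{thebibliography}{99}

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian, \emph{Acta Math.} 155 (1985), 261--301.

\bibitem{CJTZ} R. Chen, H. Jian, X. Tu and X. Zhou, Regularity for convex viscosity solutions of $\sigma_2$ equation, arXiv:2605.30823.

\bibitem{CZZ} R. Chen, X. Zhou and R. Zhu, Interior $C^{2,\alpha}$ regularity for the quadratic Hessian equation, arXiv:2608.29484.

\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, \emph{Comm. Pure Appl. Math.} 54 (2001), 1029--1064.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

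\bibitem{GQ} P. Guan and G. Qiu, Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations, \emph{Duke Math. J.} 168 (2019), 1641--1663.

\bibitem{Heinz} E. Heinz, On elliptic Monge-Amp\`ere equations and Weyl's embedding problem, \emph{J. Analyse Math.} 7 (1959), 1--52.

\bibitem{HLT} J.-Y. Hung, J. Liu and N. Trudinger, A new approach to interior estimates for fully nonlinear elliptic equations, arXiv:2610.15457.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{Kor} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem{LW} Z. Li and K. Wu, Interior Hessian estimates for the quadratic Hessian equation, arXiv:2608.23233.

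\bibitem{LY} J. Lu and J. Yan, Interior estimates for inhomogeneous Hessian quotient equations, arXiv:2612.24198.

\bibitem{Mooney} C. Mooney, Strict 2-convexity of convex solutions to the quadratic Hessian equation, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2473--2477.

\bibitem{SY} R. Shankar and Y. Yuan, Hessian estimates for the sigma-2 equation in dimension four, \emph{Ann. of Math.} (2) 201 (2025), 489--513.

\bibitem{WY} M. Warren and Y. Yuan, Hessian estimates for the sigma-2 equation in dimension 3, \emph{Comm. Pure Appl. Math.} 62 (2009), 305--321.

\bibitem{ZZ} X. Zhou and R. Zhu, Interior $C^{2,\alpha}$ regularity for convex solutions of the 2-Hessian equation, arXiv:2608.24604.

\end{thebibliography}

\end{document}
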